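\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\wZ}{\widehat{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\vol}{vol}
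\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[A locally homogeneous counterexample to the Fried conjecture]
{Analytic torsion, disconnected isometry groups, and a locally
homogeneous counterexample to the Fried conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Fried's conjecture on closed locally homogeneous
manifolds is false. We construct closed oriented locally symmetric
manifolds of nonpositive curvature, of dimensions $9$ and $15$, with
acyclic unitarily flat line bundles whose dynamical zeta functions
are regular at zero, but whose values there differ from the squared
analytic torsion. The second manifold is of noncompact type. We also
compute the discrepancy for a class of finite quotients of products
of hyperbolic manifolds. In particular, Shen's theorem does not extend
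from connected groups to the full isometry group of a symmetric space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article disproves a conjecture made by Fried in 1987
\cite[p.~66]{F87}. The conjecture concerns a closed locally
homogeneous Riemannian manifold with an acyclic unitarily flat vector
bundle. It predicts that the dynamical zeta function of the geodesic
flow takes at zero the value of the squared torsion.

Analytic torsion was defined by Ray and Singer \cite{RS}, and
identified with Reidemeister torsion by Cheeger \cite{Ch} and M\"uller
\cite{Mu}. Fried \cite{F86} discovered its relation with closed
geodesics on oriented hyperbolic manifolds of odd dimension. Following
work of Moscovici and Stanton \cite{MS}, Shen \cite{S18} proved the
conjecture for the odd dimensional manifolds $\Gamma\backslash G/K$,
where $G$ is a \emph{connected} linear reductive group and
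$\Gamma\subset G$. This theorem was later extended to orbifolds
\cite{SY} and to admissible twists \cite{S21}.

In 1995, Fried \cite{F95} made a second conjecture, for metrics of
variable negative curvature. Dang, Guillarmou, Rivi\`ere and Shen
\cite{DGRS} proved it near a hyperbolic metric in dimension three, for
each fixed acyclic bundle, and Becker and Lawton \cite{BL} have
recently given counterexamples to it. Their metrics are not locally
homogeneous. To our knowledge, the conjecture of 1987 has remained
open.

Our counterexamples are locally symmetric. They are compatible with
Shen's theorem, because their fundamental groups do not lie in the
identity component of the isometry group of the universal cover. They
show that this hypothesis is essential. The statement that the
conjecture holds on all closed locally symmetric spaces of noncompact
type, which appears in the introduction of \cite{S18}, has to be read
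with this restriction.

We now fix our conventions, state the results, and describe the
mechanism behind them.

\subsection{The analytic torsion}
Let $Z$ be a closed connected Riemannian manifold. Let $\rho$ be a
finite dimensional unitary representation of $\pi_1(Z)$, with
associated flat bundle $F$. We call $\rho$ acyclic if
$H^\cdot(Z,F)=0$. Write $\Box$ for the Hodge Laplacian on
$\Omega^\cdot(Z,F)$, $N$ for the operator that multiplies a form by
its degree, and $\Trs$ for the supertrace. Put
\begin{align}\label{eq:theta}
\theta_\rho(z)=-\Trs\left[N\,\Box^{-z}\right],
\qquad T_\rho=\exp\big(\theta_\rho'(0)/2\big).
\end{align}
Here the kernel of $\Box$ is omitted, and $\theta_\rho$ is continued
meromorphically from $\mathrm{Re}\,z\gg1$. The number $T_\rho$ is the
analytic torsion.

\subsection{The dynamical zeta function}
Suppose that $Z$ is locally symmetric and nonpositively curved. The
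closed geodesics of period $1$ in a nontrivial free homotopy class
$[\gamma]$ form a closed manifold $B_{[\gamma]}$. They have a common
length $\ell_{[\gamma]}$. The circle acts locally freely on
$B_{[\gamma]}$, with a kernel of finite order $m_{[\gamma]}$. Set
\begin{align}\label{eq:zeta}
\Xi_\rho(\sigma)=\sum_{[\gamma]\neq1}\Tr[\rho(\gamma)]\,
\frac{\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})}{m_{[\gamma]}}\,
e^{-\sigma\ell_{[\gamma]}},
\qquad R_\rho(\sigma)=\exp\Xi_\rho(\sigma),
\end{align}
where $\chi_{\rm orb}$ is the orbifold Euler characteristic. The
quotient in \eqref{eq:zeta} is the Fuller index of $B_{[\gamma]}$
\cite[Lemma 5.3]{F87}. Our normalization is that of \cite{S18}, so
that $R_\rho$ is the reciprocal of Fried's function.

\subsection{The Fried conjecture}
When $Z$ as above is oriented and of odd dimension, Fried's conjecture
asserts that for acyclic $\rho$, the function $R_\rho$ continues
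analytically to $\sigma=0$, and that
\begin{align}\label{eq:conj}
R_\rho(0)=T_\rho^2.
\end{align}
See \cite[Section 1.3]{S18}. In \cite[Section 1]{DGRS}, the conjecture
is stated as an equality of absolute values, with the torsion of the
unit tangent bundle on the right. That torsion is the square of the
torsion of $Z$.

\subsection{The main result}
Throughout, hyperbolic manifolds have curvature $-1$, and $\bH^3$
denotes hyperbolic $3$-space.

\begin{thm}\label{thm:main}
There are closed oriented Riemannian manifolds $Z_9$ and $Z_{15}$, with
universal covers $\bH^3\times\bH^3\times\bR^3$ and $(\bH^3)^5$, each
carrying two acyclic characters $\rho_\pm:\pi_1\to\{1,-1\}$, with the
following properties. The functions $R_{\rho_\pm}$ are holomorphic for
$\mathrm{Re}\,\sigma\gg1$, meromorphic on $\bC$, and holomorphic at
$0$. Moreover,
\begin{align}\label{eq:main}
R_{\rho_\pm}(0)=4^{\pm1}\,T_{\rho_\pm}^2\ \text{ on }Z_9,\qquad
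R_{\rho_\pm}(0)=16^{\pm1}\,T_{\rho_\pm}^2\ \text{ on }Z_{15}.
\end{align}
On $Z_9$, the values are
\begin{align}\label{eq:values}
R_{\rho_+}(0)=2^{-6},\quad T^2_{\rho_+}=2^{-8},\qquad
R_{\rho_-}(0)=2^{2},\quad T^2_{\rho_-}=2^{4}.
\end{align}
\end{thm}

By \eqref{eq:values}, the failure cannot be removed by taking absolute
values or by inverting one side of \eqref{eq:conj}.

\begin{cor}\label{cor:dim}
Equation \eqref{eq:conj} fails for a closed oriented locally symmetric
manifold of nonpositive curvature in every odd dimension $\geq9$, and
for one of noncompact type in every odd dimension $\geq15$. In every
odd dimension $\geq11$, the ratio $R_\rho(0)/T_\rho^2$ takes
arbitrarily large and arbitrarily small positive values.
\end{cor}

We do not know whether $9$ is the least possible dimension.

\subsection{A formula for the discrepancy}\label{sec:setting}
Our manifolds belong to a class on which the discrepancy can be
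computed. Let
\begin{align}
\wZ=Y_1\times\cdots\times Y_n,
\end{align}
where each $Y_i$ is a circle or a closed connected oriented hyperbolic
manifold, of odd dimension $2l_i+1$. Let a finite group $H$ act freely
on $\wZ$ by isometries that permute the factors. This means that each
$h\in H$ is a product of isometries $Y_i\to Y_{h(i)}$, for a
permutation $i\mapsto h(i)$. Put $Z=H\backslash\wZ$.

Consider a cycle of this permutation, of length $m$ and with smallest
index $i$. Then $h^m$ induces an isometry of $Y_i$, which we call the
\emph{return map} of the cycle. The cycle is \emph{positive} if its
return map preserves the orientation. Let $A_i$ be the group of
isometries of $Y_i$ induced by the elements of $H$ that fix the
index~$i$.

\begin{as}\label{as:1}
An element $a\neq1$ of $A_i$ has a fixed point if and only if it
reverses the orientation of $Y_i$.
\end{as}

Let $H_*\subset H$ be the set of elements with exactly one positive
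cycle. For $h\in H_*$, let $m_h$ and $a_h$ be the length and the
return map of this cycle. Let $\Lambda_h$ be the product of the
Lefschetz numbers of the other return maps. For an isometry $a$ of
$Y_i$, put
\begin{align}\label{eq:kappa}
\kappa(a)=\sum_{0\leq k<l_i}(-1)^k(l_i-k)\Tr\left[a|_{H^k(Y_i,\bC)}\right].
\end{align}
Thus $\kappa=0$ on a circle and $\kappa=1$ in dimension three.

\begin{thm}\label{thm:defect}
Under Assumption \ref{as:1}, let $\rho$ be a unitary representation of
$H$, viewed as a representation of $\pi_1(Z)$. Then some positive
integer power of $R_\rho$ is meromorphic on $\bC$. If $\rho$ is
acyclic, this power is holomorphic and nonzero at $0$, and
\begin{align}\label{eq:defect}
\log\frac{|R_\rho(0)|}{T_\rho^2}
=-\frac1{|H|}\sum_{h\in H_*}\Tr[\rho(h)]\,\Lambda_h\,\kappa(a_h)\,
m_h\log m_h.
\end{align}
\end{thm}

\subsection{The mechanism}
We follow the approach of \cite{MS,S18}. There, the Fuller index is
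written as a volume times an Euler form. As a result, both sides of
\eqref{eq:conj} vanish to the trivial value unless the fundamental
rank of $G$ is one, and in rank one they are compared exactly. For an
arbitrary unitary $\rho$, Shen obtains
$R_\rho(\sigma)\sim C\,T_\rho^2\sigma^r$. The constants $C$ and $r$ are
determined by the representations of $G$ in $L^2(\Gamma\backslash G,F)$
that have the infinitesimal character of the trivial representation.
For connected $G$, all such representations have cohomology
\cite{VZ,SR}. Acyclicity therefore forces $C=1$ and $r=0$.

We make this comparison on each component of the isometry group
separately. The number of positive cycles plays the role of the
fundamental rank. A positive cycle of length $m$ contributes the zeta
function and the torsion of a single factor, with lengths divided by
$\sqrt m$. These two invariants respond differently to a change of
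scale when the factor has cohomology. For a hyperbolic rational
homology $3$-sphere, dividing lengths by $\sqrt m$ multiplies the
leading coefficient of the zeta function by $m^2$, and the squared
torsion by $m^3$.

If $G$ is disconnected, an acyclic bundle can become trivial on
$\Gamma\cap G^0$. Acyclicity still cancels every term that is linear in
$m$, but it does not cancel the terms $m\log m$. What remains is
\eqref{eq:defect}. To obtain a nonzero value, we need cycles of two
different lengths in a group that acts freely. We find such a group of
order $16$.

Several ingredients have antecedents. Equivariant analytic torsion
goes back to Lott and Rothenberg \cite{LR}, and its behaviour under a
cyclic permutation of factors is used in the study of base change
\cite{BeLi}. Equivariant dynamical zeta functions were introduced by
Hochs and Saratchandran \cite{HS}; see \cite{Li} for an analogue
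related to eta invariants. Hyperbolic rational homology spheres were
obtained from colourings of the dodecahedron by Ferrari, Kolpakov and
Reid \cite{FKR}. We prove the particular statements that we need.

\subsection{Plan of the article}
Section \ref{sec:equiv} attaches a zeta function and a torsion to an
isometry. Section \ref{sec:prod} computes them on products and proves
Theorem \ref{thm:defect}. Section \ref{sec:three} constructs two
hyperbolic $3$-manifolds with prescribed symmetries. Section
\ref{sec:ex} assembles them and proves Theorem \ref{thm:main} and
Corollary \ref{cor:dim}.

\section{Twisted geodesics and equivariant torsion}\label{sec:equiv}

Here we express the two sides of \eqref{eq:conj} on a finite quotient
as averages over the covering group. Subsection \ref{sec:tw} defines
the terms of these averages, Subsection \ref{sec:quot} proves the
averaging formulas, and Subsection \ref{sec:fried} recalls Fried's
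theorem.

\subsection{The invariants of an isometry}\label{sec:tw}
For a locally symmetric space $V$, let $e(V)$ be the constant ratio of
the Euler form to the Riemannian density. It depends only on the local
geometry. It equals $1$ in dimension zero and $0$ in odd dimension,
and it is multiplicative under products. If the metric is multiplied
by $m$, then $e(V)$ is multiplied by $m^{-\dim V/2}$. If $V$ is
closed, then $\chi(V)=e(V)\vol(V)$.

Let $Y$ be a closed connected locally symmetric manifold of
nonpositive curvature, and let $h$ be an isometry of finite order.
Define
\begin{align}
B^h=\{\text{geodesics }c:\bR\to Y\text{ such that }c(t+1)=h\,c(t)\}.
\end{align}
We recall its structure; see \cite[Chapter II.6]{BH} and \cite{Eb}.
The components of $B^h$ correspond to the lifts $\gamma$ of $h$ to the
universal cover, up to conjugation by $\pi_1(Y)$. The component
attached to $\gamma$ is the compact quotient of the minimal
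displacement set $\Min(\gamma)$ by the centralizer of $\gamma$ in
$\pi_1(Y)$. The map $c\mapsto c(0)$ is a totally geodesic immersion,
and we give $B^h$ the induced metric.

On a component $B$, the speed of $c$ is a constant $\ell_B$. The
components with $\ell_B=0$ form the fixed set $\Fix(h)$. If
$\ell_B>0$, translation of the parameter $t$ is generated by a
parallel vector field on $B$ of norm $\ell_B$. Hence $B$ is locally a
product $\bR\times B^\perp$, with $B^\perp$ locally symmetric.

\begin{defin}
Set
\begin{align}\label{eq:ind}
\ind(B)=\frac{\vol(B)}{\ell_B}\,e(B^\perp),\qquad
\Xi^h(\sigma)=\sum_{B\subset B^h,\ \ell_B>0}\ind(B)\,e^{-\sigma\ell_B}.
\end{align}
\end{defin}

Suppose that $Y$ is a circle or is hyperbolic, and that $h$ has order
$k$. Then every $B$ with $\ell_B>0$ is a circle of length at most
$k\ell_B$, so $0<\ind(B)\leq k$. The number of components with
$\ell_B\leq x$ grows at most exponentially in $x$. Thus $\Xi^h$
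converges absolutely for $\mathrm{Re}\,\sigma\gg1$. Convergence on
products will follow from Proposition \ref{prop:prod}.

The next formula is \cite[Proposition 5.1]{S18}. We include the
argument to show that it needs no hypothesis on the fundamental group.

\begin{prop}\label{prop:ind}
For $h=1$ and $[\gamma]\neq1$, we have
$\ind(B_{[\gamma]})=\chi_{\rm orb}(\bbS^1\backslash B_{[\gamma]})/m_{[\gamma]}$.
\end{prop}

\begin{proof}
Write $B=B_{[\gamma]}$. The orbifold $\bbS^1\backslash B$ is locally
modelled on $B^\perp$. By the Gauss--Bonnet theorem for orbifolds
\cite{Sa}, its Euler characteristic is
$e(B^\perp)\vol(\bbS^1\backslash B)$. A generic orbit has length
$\ell_B/m_{[\gamma]}$. Hence
$\vol(B)=\vol(\bbS^1\backslash B)\,\ell_B/m_{[\gamma]}$, and the
formula follows.
\end{proof}

Let $h$ act on forms by push-forward, and put
\begin{align}
\theta^h(z)=-\Trs\left[hN\,\Box^{-z}\right].
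\end{align}
The Lefschetz number of $h$ satisfies the classical identities
\begin{align}\label{eq:lef}
L(h)=\Trs\left[h|_{H^\cdot(Y,\bC)}\right]=\Trs\left[he^{-t\Box}\right]
=\chi(\Fix(h)),\qquad t>0.
\end{align}

\subsection{Finite quotients}\label{sec:quot}

\begin{prop}\label{prop:cover}
Let a finite group $H$ act freely and isometrically on $Y$, and let
$\rho$ be a unitary representation of $H$. On $H\backslash Y$, we have
\begin{align}\label{eq:cover}
\Xi_\rho=\frac1{|H|}\sum_{h\in H}\Tr[\rho(h)]\,\Xi^h,\qquad
\theta_\rho=\frac1{|H|}\sum_{h\in H}\Tr[\rho(h)]\,\theta^h.
\end{align}
The series $\Xi_\rho$ converges absolutely wherever all the $\Xi^h$ do.
\end{prop}

\begin{proof}
A closed geodesic of period $1$ in $H\backslash Y$ has $|H|$ lifts to
$Y$, and each lift lies in exactly one $B^h$. So $\coprod_hB^h$ is an
$|H|$-sheeted Riemannian covering of the space of closed geodesics of
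$H\backslash Y$. This covering preserves the speed and the parallel
vector field. A geodesic in $B^h$ projects to a class $[\gamma]$ with
$\Tr[\rho(\gamma)]=\Tr[\rho(h)]$. Since $\ind$ is the integral of a
local density, Proposition \ref{prop:ind} gives the first formula.

The forms with values in $F$ are the $H$-invariant forms on $Y$ with
values in the space of $\rho$. The projection onto them is
$|H|^{-1}\sum_hh\otimes\rho(h)$, which gives the second formula.
\end{proof}

The functions $h\mapsto\Xi^h$ and $h\mapsto\theta^h$ are constant on
conjugacy classes. By orthogonality of characters, \eqref{eq:cover}
can be inverted. For $a\in H$,
\begin{align}\label{eq:invert}
\Xi^a=\sum_\pi\ol{\Tr[\pi(a)]}\,\Xi_\pi,\quad
\theta^a=\sum_\pi\ol{\Tr[\pi(a)]}\,\theta_\pi,\quad
\Tr\left[a|_{H^k(Y,\bC)}\right]=\sum_\pi\ol{\Tr[\pi(a)]}\,b_k(\pi).
\end{align}
Here $\pi$ runs over the irreducible representations of $H$, and
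$b_k(\pi)$ is the $k$-th Betti number of $H\backslash Y$ with
coefficients in $\pi$.

\subsection{Circles and hyperbolic manifolds}\label{sec:fried}
We use the following theorem of Fried \cite[Theorem 3]{F86}. It is
recovered, in our normalization, in \cite[Section 7.4]{S18}. For the
order of vanishing, see also \cite[Section 1]{CDDP}.

\begin{thm}\label{thm:fried}
Let $Y$ be a circle or a closed connected oriented hyperbolic manifold,
of dimension $2l+1$. Let $\pi$ be a unitary representation of
$\pi_1(Y)$, with Betti numbers $b_k$. Then $R_\pi$ is meromorphic on
$\bC$, and as $\sigma\to0$,
\begin{align}\label{eq:fried}
R_\pi(\sigma)=C_\pi T_\pi^2\,\sigma^{r_\pi}\big(1+\cO(\sigma)\big),
\qquad r_\pi=-2\sum_{k=0}^l(-1)^k(l+1-k)\,b_k.
\end{align}
The constant $C_\pi$ is nonzero, and $\log|C_\pi|$ is a linear
combination of the $b_k$ whose coefficients depend only on $l$. If
$\pi$ is acyclic, then $C_\pi=1$.
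\end{thm}

The case of a circle is elementary. If the circle has length $\ell$ and
$\pi$ is a character with holonomy $w$, then
\begin{align}\label{eq:circle}
R_\pi(\sigma)=(1-we^{-\sigma\ell})^{-1}(1-\ol we^{-\sigma\ell})^{-1},
\qquad
T_\pi^2=\begin{cases}|1-w|^{-2},&w\neq1,\\ \ell^{-2},&w=1.\end{cases}
\end{align}

In odd dimension, the small time expansion of the heat trace has no
constant term. Therefore
\begin{align}\label{eq:theta0}
\theta_\pi(0)=\sum_{k=0}^{2l+1}(-1)^kk\,b_k.
\end{align}
Poincar\'e duality gives $b_k=b_{2l+1-k}$. Combining this with
\eqref{eq:fried} and \eqref{eq:theta0}, we get
\begin{align}\label{eq:mismatch}
\frac{r_\pi}2-\theta_\pi(0)=\sum_{0\leq k<l}(-1)^k(l-k)\,b_k.
\end{align}

\section{Isometries of products}\label{sec:prod}

We now compute $\Xi^h$ and $\theta^h$ for an isometry that permutes
factors. Subsection \ref{sec:pf} gives the general formulas. Subsection
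\ref{sec:rk1} shows that only elements with one positive cycle
contribute. Subsection \ref{sec:pfdefect} deduces Theorem
\ref{thm:defect}.

\subsection{The product formulas}\label{sec:pf}
In this subsection, $Y_1,\dots,Y_n$ are circles or closed connected
hyperbolic manifolds of any dimension. Let $h$ be an isometry of finite
order of their product that permutes the factors. Denote its cycles by
$q$, their lengths by $m_q$, and their return maps by $a_q$.

Let $\cD_i$ act on the $k$-forms of $Y_i$ as a real scalar $d_{i,k}$,
where $d_{h(i),k}=d_{i,k}$. Let $\cD=\sum_i\cD_i$ act on the forms of
the product. It commutes with $h$ and $\Box$. We write $\cD_q$ for
$\cD_i$ when $i\in q$. The choice $d_{i,k}=k$ gives $\cD=N$. For
$t=\infty$, we interpret $e^{-t\Box}$ as the projection onto harmonic
forms.

\begin{prop}\label{prop:prod}
We have $\Fix(h)\simeq\prod_q\Fix(a_q)$. The series $\Xi^h$ converges
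absolutely for $\mathrm{Re}\,\sigma\gg1$, and
\begin{align}\label{eq:prodXi}
\Xi^h(\sigma)=\sum_qm_q\,\Xi^{a_q}\big(\sigma/\sqrt{m_q}\big)
\prod_{q'\neq q}L(a_{q'}).
\end{align}
For $0<t\leq\infty$,
\begin{align}\label{eq:prodheat}
\Trs\left[h\cD e^{-t\Box}\right]
=\sum_qm_q\Trs\left[a_q\cD_qe^{-m_qt\Box}\right]\prod_{q'\neq q}L(a_{q'}).
\end{align}
\end{prop}

\begin{proof}
\emph{One cycle.} After identifying the factors by means of $h$, we may
assume that $h$ acts on $Y^m$ by
\begin{align}
h(y_1,\dots,y_m)=(ay_m,y_1,\dots,y_{m-1}).
\end{align}
A geodesic $(c_1,\dots,c_m)$ lies in $B^h$ if and only if
$c_j(t)=c_1(t-j+1)$ for all $j$ and $c_1(t+m)=a\,c_1(t)$. So the formula
$c(t)=c_1(mt)$ defines a diffeomorphism $B^h\to B^a$. In particular,
$\Fix(h)\simeq\Fix(a)$ and $L(h)=L(a)$.

If $c$ has speed $\ell$, then each $c_j$ has speed $\ell/m$, and
$(c_1,\dots,c_m)$ has speed $\ell/\sqrt m$. We have
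$c_j(0)=c((1-j)/m)$, and translation of the parameter is an isometry of
$B^a$. Hence the metric of $B^h$ is $m$ times that of $B^a$. On a
component of dimension $d$, the three factors in the definition
\eqref{eq:ind} of the index are multiplied by $m^{d/2}$, $m^{1/2}$ and
$m^{-(d-1)/2}$. The index is thus multiplied by $m$. This proves
\eqref{eq:prodXi} for one cycle.

Choose an orthonormal basis of homogeneous forms on $Y$ consisting of
eigenvectors of both $a$ and $\Box$. Their tensor products form a basis
on $Y^m$. In this basis, $h$ has a nonzero diagonal entry only at the
tensors $\omega^{\otimes m}$. If $\omega$ has degree $k$, the cyclic
permutation acts on $\omega^{\otimes m}$ by $(-1)^{k(m-1)}$, and the
supertrace contributes the sign $(-1)^{km}$. The product of these signs
is $(-1)^k$. On $\omega^{\otimes m}$, the eigenvalues of $\cD$ and
$\Box$ are $m$ times those on $\omega$, while $a$ is applied once. This
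proves \eqref{eq:prodheat} for one cycle.

\emph{Several cycles.} Suppose that $h=h_1\times h_2$ on a product of
two manifolds. Then $B^h=B^{h_1}\times B^{h_2}$ isometrically. Consider
a component $B=B_1\times B_2$.

If $\ell_{B_1}>0$ and $\ell_{B_2}>0$, then $B$ carries two independent
parallel vector fields. Thus $B^\perp$ has a Euclidean factor, and
$\ind(B)=0$. If $\ell_{B_1}>0$ and $\ell_{B_2}=0$, then $B_2$ is a
component of $\Fix(h_2)$, and
\begin{align}
\ind(B)=\ind(B_1)\,e(B_2)\vol(B_2)=\ind(B_1)\,\chi(B_2).
\end{align}
The remaining case is symmetric. Fixed sets have finitely many
components. So absolute convergence is preserved, and by
\eqref{eq:lef},
\begin{align}\label{eq:leibniz}
\Xi^h=L(h_2)\,\Xi^{h_1}+L(h_1)\,\Xi^{h_2}.
\end{align}
The supertrace is multiplicative on tensor products, and $\cD$ is the
sum of its two parts. By \eqref{eq:lef}, the quantity
$\Trs[h\cD e^{-t\Box}]$ therefore obeys the same rule
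\eqref{eq:leibniz}. Induction on the number of cycles finishes the
proof.
\end{proof}

\subsection{Reduction to one positive cycle}\label{sec:rk1}
We return to the setting of Subsection \ref{sec:setting}, under
Assumption \ref{as:1}.

\begin{prop}\label{prop:reduce}
For a unitary representation $\rho$ of $H$, we have
\begin{align}
\Xi_\rho(\sigma)&=\frac1{|H|}\sum_{h\in H_*}\Tr[\rho(h)]\,\Lambda_h\,
m_h\,\Xi^{a_h}\big(\sigma/\sqrt{m_h}\big),\label{eq:redXi}\\
\theta_\rho(z)&=\frac1{|H|}\sum_{h\in H_*}\Tr[\rho(h)]\,\Lambda_h\,
m_h^{1-z}\,\theta^{a_h}(z).\label{eq:redtheta}
\end{align}
Suppose that $\rho$ is acyclic and that the scalars $d_{i,k}$ depend
only on $k$ and $\dim Y_i$. If $a_h$ acts on $Y_{i_h}$, then
\begin{align}\label{eq:linear}
\sum_{h\in H_*}\Tr[\rho(h)]\,\Lambda_h\,m_h
\Trs\left[a_h\cD_{i_h}|_{H^\cdot(Y_{i_h},\bC)}\right]=0.
\end{align}
\end{prop}

\begin{proof}
Every $h\in H$ has a positive cycle. Otherwise $h\neq1$, and all its
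return maps have fixed points by Assumption \ref{as:1}. Then $h$ has a
fixed point, which is impossible.

The return map of a positive cycle either has no fixed point or is the
identity of an odd dimensional manifold. In both cases its Lefschetz
number is zero. So the right sides of \eqref{eq:prodXi} and
\eqref{eq:prodheat} vanish if $h\notin H_*$. If $h\in H_*$, only the
term of the positive cycle survives.

Equation \eqref{eq:redXi} now follows from Proposition
\ref{prop:cover}. For \eqref{eq:redtheta}, take $\cD=N$ in
\eqref{eq:prodheat}, subtract the value at $t=\infty$, and take the
Mellin transform. Finally, by \eqref{eq:prodheat} at $t=\infty$, the
left side of \eqref{eq:linear} is $|H|$ times the supertrace of $\cD$
on the $H$-invariant part of $H^\cdot(\wZ,\bC)\otimes\rho$. This space
is $H^\cdot(Z,F)$, which is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}\label{sec:pfdefect}
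Let $A_i^+\subset A_i$ be the orientation preserving subgroup. It acts
freely on $Y_i$, so Theorem \ref{thm:fried} applies to
$A_i^+\backslash Y_i$. For an irreducible representation $\pi$ of
$A_i^+$, denote the invariants of this quotient by $R_{i,\pi}$,
$\theta_{i,\pi}$, $C_{i,\pi}$ and $r_{i,\pi}$. Set
\begin{align}\label{eq:c}
c_{i,m,\pi}=\frac m{|H|}\sum_{h\in H_*,\ i_h=i,\ m_h=m}
\Tr[\rho(h)]\,\Lambda_h\,\ol{\Tr[\pi(a_h)]}.
\end{align}

These numbers are rational. Indeed, let $k$ be prime to $|H|$. The
bijection $h\mapsto h^k$ preserves $H_*$, $i_h$, $m_h$ and $\Lambda_h$,
and it replaces $a_h$ by $a_h^k$. So \eqref{eq:c} is fixed by the
Galois automorphism that raises the $|H|$-th roots of unity to the
power $k$.

By \eqref{eq:invert}, \eqref{eq:redXi} and \eqref{eq:redtheta},
\begin{align}\label{eq:factor}
R_\rho(\sigma)=\prod_{i,m,\pi}R_{i,\pi}\big(\sigma/\sqrt m\big)^{c_{i,m,\pi}},
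\qquad
\theta_\rho(z)=\sum_{i,m,\pi}c_{i,m,\pi}\,m^{-z}\theta_{i,\pi}(z),
\end{align}
the first identity holding for $\mathrm{Re}\,\sigma\gg1$. Hence a power
of $R_\rho$ is meromorphic. By \eqref{eq:fried} and \eqref{eq:factor},
as $\sigma\to0$,
\begin{multline}\label{eq:expand}
\log|R_\rho(\sigma)|-\theta_\rho'(0)
=\sum_{i,m,\pi}c_{i,m,\pi}\big(r_{i,\pi}\log|\sigma|+\log|C_{i,\pi}|\big)\\
-\sum_{i,m,\pi}c_{i,m,\pi}\Big(\frac{r_{i,\pi}}2-\theta_{i,\pi}(0)\Big)\log m
+\cO(\sigma).
\end{multline}

Assume that $\rho$ is acyclic. Both $r_{i,\pi}$ and $\log|C_{i,\pi}|$
have the form $\sum_k(-1)^kd_{i,k}b_k(\pi)$, with $d_{i,k}$ depending
only on $k$ and $\dim Y_i$. By the last identity of \eqref{eq:invert}
and by \eqref{eq:linear}, we get
\begin{align}
\sum c_{i,m,\pi}\,r_{i,\pi}=0,\qquad
\sum c_{i,m,\pi}\log|C_{i,\pi}|=0.
\end{align}
Thus the meromorphic power of $R_\rho$ has order zero at $0$, and the
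first sum in \eqref{eq:expand} vanishes. By \eqref{eq:mismatch} and
\eqref{eq:invert}, the second line of \eqref{eq:expand} tends to the
right side of \eqref{eq:defect}. Since
$\theta'_\rho(0)=\log T_\rho^2$, the theorem follows. \qed

\section{Two hyperbolic manifolds of dimension three}\label{sec:three}

This section provides the hyperbolic factors of our examples.
Subsection \ref{sec:sphere} constructs a rational homology sphere with
two commuting involutions. Subsection \ref{sec:torus} constructs a
mapping torus with a dihedral symmetry, which is needed only for
$Z_{15}$.

\subsection{A rational homology sphere}\label{sec:sphere}

\begin{prop}\label{prop:M}
There is a closed oriented hyperbolic $3$-manifold $M$ with
$H^1(M,\bC)=0$ and with two commuting isometric involutions $u,v$, such
that $u$ preserves the orientation and has no fixed point, and $v$
reverses the orientation.
\end{prop}

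\begin{proof}
We use the colouring construction for right-angled polyhedra
\cite{DJ}; compare \cite{FKR}. The computation of $H^1$ below is the
degree one case of the formula in \cite{CP}.

Let $W$ be the group generated by the reflections in the faces of the
right-angled regular dodecahedron in $\bH^3$. Index the faces by the
set $V$ of vertices of the icosahedron. Then $W$ has generators $s_x$
for $x\in V$, with relations $s_x^2=1$, and $s_xs_y=s_ys_x$ for adjacent
$x,y$. Every point stabilizer is conjugate to a subgroup generated by
at most three $s_x$ with pairwise adjacent indices.

Name the vertices $p,q,x_i,y_i$, with $i\in\bZ/5$, so that the edges are
\begin{align}
px_i,\quad x_ix_{i+1},\quad x_iy_i,\quad x_iy_{i+1},\quad
y_iy_{i+1},\quad y_iq.
\end{align}
The four sets
\begin{align}
V_0=\{p,y_2,y_4\},\quad V_1=\{x_0,x_2,q\},\quad
V_2=\{x_1,x_3,y_0\},\quad V_3=\{x_4,y_1,y_3\}
\end{align}
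partition $V$, and none contains an edge. Let $f_1,f_2,f_3:V\to\bF_2$
be the indicator functions of $V_2\cup V_3$, of $V_1\cup V_3$, and of
$\{p,x_0,y_1\}$. For each nonzero linear combination $f$ of them, both
level sets of $f$ span connected subgraphs. The following table lists
each level set as a path.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
$f$&$f=0$&$f=1$\\ \hline
$f_1$&$x_0,p,x_2,y_2,q,y_4$&$x_1,y_1,y_0,x_4,x_3,y_3$\\
$f_2$&$y_2,x_1,p,x_3,y_4,y_0$&$x_4,x_0,y_1,q,y_3,x_2$\\
$f_1+f_2$&$p,x_4,y_4,y_3,y_2,y_1$&$x_3,x_2,x_1,x_0,y_0,q$\\
$f_3$&$x_1,x_2,x_3,x_4,y_0,q,y_2,y_3,y_4$&$p,x_0,y_1$\\
$f_1+f_3$&$x_2,y_2,y_1,q,y_4$&$x_1,p,x_0,y_0,x_4,x_3,y_3$\\
$f_2+f_3$&$y_2,y_1,x_1,x_0,y_0,y_4,x_3$&$x_4,p,x_2,y_3,q$\\
$f_1+f_2+f_3$&$x_0,x_4,y_4,y_3,y_2$&$p,x_3,x_2,x_1,y_1,y_0,q$
\end{tabular}
\end{center}

Define a homomorphism $\mu:W\to\bF_2^4$ by
\begin{align}
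\mu(s_x)=\big(1,f_1(x),f_2(x),f_3(x)\big).
\end{align}
For a character $\omega$ of $\bF_2^4$, viewed as a character of $W$,
put $V_\omega=\{x:\omega(s_x)=-1\}$. If $\omega\neq1$, then $V_\omega$
is $V$ or one of the fourteen sets in the table. So it is nonempty and
connected. In particular, $\mu$ is onto.

Pairwise adjacent vertices lie in different sets $V_j$. Their vectors
$(1,f_1,f_2)\in\bF_2^3$ are therefore distinct. There are at most three
of them and their first coordinates are $1$, so they are linearly
independent. Hence the kernel $\mu^{-1}(\{0,(0,0,0,1)\})$ of the first
three coordinates acts freely on $\bH^3$. The first coordinate of $\mu$
is the orientation character.

It follows that $M=\ker\mu\backslash\bH^3$ is a closed oriented
hyperbolic manifold on which $\bF_2^4$ acts isometrically. The element
$u=(0,0,0,1)$ acts freely and preserves the orientation, and
$v=(1,0,0,0)$ reverses it.

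By Shapiro's lemma, $H^1(M,\bC)=\bigoplus_\omega H^1(W,\bC_\omega)$. Let
$c:W\to\bC_\omega$ be a cocycle. The relation $s_x^2=1$ gives $c(s_x)=0$
for $x\notin V_\omega$. For adjacent $x,y$, the commutation relation
gives
\begin{align}
(1-\omega(s_y))\,c(s_x)=(1-\omega(s_x))\,c(s_y).
\end{align}
So $c(s_x)$ is constant on the connected set $V_\omega$. Then $c$ agrees
on the generators with a multiple of the coboundary $1-\omega$. Hence
$H^1(M,\bC)=0$.
\end{proof}

\subsection{A mapping torus}\label{sec:torus}

\begin{prop}\label{prop:M'}
There is a closed oriented hyperbolic $3$-manifold $M'$ with isometries
$\tau,\iota$ such that
\begin{align}\label{eq:dihedral}
\tau^4=\iota^2=1,\qquad \iota\tau\iota=\tau^{-1},
\end{align}
and with the following properties. The isometry $\tau$ generates a free
action of $\bZ/4$. For $0\leq k\leq3$, the space $H^k(M',\bC)$ is a
line, on which $\tau$ acts by $1$ and $\iota$ by $(-1)^k$.
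\end{prop}

\begin{proof}
Let $\Sigma$ be the closed genus two surface $w^2=z^6-1$. The sixth
roots of unity cut the unit circle into six arcs. Their preimages are
simple closed curves $c_k$, with $k\in\bZ/6$. Consecutive curves meet
once, the others are disjoint, and the complement of their union
consists of four hexagons. The involution $j(z,w)=(-z,w)$ preserves the
orientation and sends $c_k$ to $c_{k+3}$.

Let $P$ be the product of the positive Dehn twists about $c_1,c_3,c_5$.
Then $P'=jPj$ is the product of the positive twists about
$c_2,c_4,c_6$. Put $\phi=PP'^{-1}$, so that $j\phi j=\phi^{-1}$. By
Penner's criterion \cite{Pe}, the mapping class of $\phi$ is
pseudo-Anosov.

We claim that $\phi^4$ fixes no nonzero class in $H_1(\Sigma,\bR)$. The
classes of $c_1,\dots,c_4$ form a basis. So
$H_1(\Sigma,\bR)=E\oplus E'$, where $E$ and $E'$ are the Lagrangian
planes spanned by the curves of odd and of even index. Choose the sign
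of the intersection form so that the positive twist about $c$ is
$\xi\mapsto\xi+\langle c,\xi\rangle c$. For $\xi\in E$ and
$\xi'\in E'$, put $Q(\xi+\xi')=\langle\xi,\xi'\rangle$. Applying
$P'^{-1}$ or $P$ to $\xi+\xi'$ increases $Q$ by
\begin{align}
\sum_{k\text{ even}}\langle c_k,\xi\rangle^2\qquad\text{or}\qquad
\sum_{k\text{ odd}}\langle c_k,\xi'\rangle^2,
\end{align}
respectively. The first sum vanishes only if $\xi=0$, in which case
$P'^{-1}$ fixes the class. The second vanishes only if $\xi'=0$. Thus
$\phi$ strictly increases $Q$ at every nonzero class, and the claim
follows.

On $\Sigma\times\bR$, set $\tau(x,t)=(\phi(x),t+1)$ and
$\iota(x,t)=(j(x),-t)$. Let
$M'=\langle\tau^4\rangle\backslash(\Sigma\times\bR)$. Then
\eqref{eq:dihedral} holds on $M'$, the group $\langle\tau\rangle$ acts
freely and preserves the orientation, and $\iota$ reverses it. By the
claim and the Wang sequence, $H^1(M',\bC)$ is spanned by $[dt]$.
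Poincar\'e duality now gives the stated action on cohomology.

By Thurston's hyperbolization theorem \cite{Ot}, the mapping torus
$\langle\tau\rangle\backslash M'$ of $\phi$ is hyperbolic. Lift its
metric to $M'$, so that $\tau$ is an isometry. By Mostow rigidity
\cite{Mo}, $\iota$ is homotopic to an isometry, and we replace $\iota$
by that isometry. Homotopic isometries of $M'$ are equal, so
\eqref{eq:dihedral} still holds.
\end{proof}

\section{The counterexamples}\label{sec:ex}

We can now prove Theorem \ref{thm:main}. Subsection \ref{sec:action}
defines the group and its action, and Subsection \ref{sec:acyclic}
checks acyclicity. Subsection \ref{sec:compute} evaluates the two sides
of \eqref{eq:conj}. Subsection \ref{sec:higher} proves Corollary
\ref{cor:dim}.

\subsection{A free action of a group of order sixteen}\label{sec:action}
On the circle $\bbS^1=\bR/\bZ$, put
\begin{align}
u(x)=x+\tfrac12,\qquad\tau(x)=x+\tfrac14,\qquad v(x)=\iota(x)=-x.
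\end{align}
We treat at the same time the two products
\begin{align}\label{eq:two}
\wZ_9=M\times M\times\bbS^1\times\bbS^1\times\bbS^1,\qquad
\wZ_{15}=M\times M\times M\times M\times M'.
\end{align}
Write either of them as $\wZ=Y_1\times\cdots\times Y_5$.

Each of $Y_1,\dots,Y_4$ has the rational cohomology of an odd
dimensional sphere, and carries the involutions $u,v$. The factor $Y_5$
carries $\tau,\iota$. The Lefschetz numbers of the orientation
reversing maps are
\begin{align}\label{eq:L}
L(v)=L(uv)=2,\qquad
L(\tau^k\iota)=\lambda:=\begin{cases}2,&Y_5=\bbS^1,\\4,&Y_5=M'.\end{cases}
\end{align}
In particular, these maps have fixed points.

Let $H=(\bZ/2)^2\rtimes\bZ/4$. Here $(\bZ/2)^2$ is generated by $\beta$
and $\beta'$, and the generator $\alpha$ of $\bZ/4$ exchanges them.
Define
\begin{align}\label{eq:action}
\begin{aligned}
\alpha(y_1,\dots,y_5)&=(vy_2,\ y_1,\ vy_4,\ y_3,\ \tau y_5),\\
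\beta(y_1,\dots,y_5)&=(uvy_1,\ y_2,\ uy_3,\ y_4,\ \iota y_5),\\
\beta'(y_1,\dots,y_5)&=(y_1,\ uvy_2,\ y_3,\ uy_4,\ \tau^2\iota y_5).
\end{aligned}
\end{align}
The maps $\beta$ and $\beta'$ are commuting involutions. We have
$\alpha^4=1$, $\alpha\beta\alpha^{-1}=\beta'$ and
$\alpha\beta'\alpha^{-1}=\beta$. So \eqref{eq:action} defines an
isometric action of $H$. For $\e=\pm1$, let $\rho_\e$ be the character
of $H$ given by
\begin{align}
\rho_\e(\alpha)=-1,\qquad\rho_\e(\beta)=\rho_\e(\beta')=\e.
\end{align}

The next table gives the return maps of all sixteen elements. Brackets
indicate a cycle of length two. The last three columns are filled in
for the elements with exactly one positive cycle, using \eqref{eq:L}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c||c|c|c}
$h$&$Y_1\times Y_2$&$Y_3\times Y_4$&$Y_5$&$m_h$&$\Lambda_h$&$\rho_\e(h)$\\ \hline
$1$&$1,\ 1$&$1,\ 1$&$1$&&&\\
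$\beta$&$uv,\ 1$&$u,\ 1$&$\iota$&&&\\
$\beta'$&$1,\ uv$&$1,\ u$&$\tau^2\iota$&&&\\
$\beta\beta'$&$uv,\ uv$&$u,\ u$&$\tau^2$&&&\\
$\alpha^2\beta\beta'$&$u,\ u$&$uv,\ uv$&$1$&&&\\ \hline
$\alpha^2$&$v,\ v$&$v,\ v$&$\tau^2$&$1$&$16$&$1$\\
$\alpha^{\pm1}$&$[v]$&$[v]$&$\tau^{\pm1}$&$1$&$4$&$-1$\\
$\alpha^{\pm1}\beta\beta'$&$[v]$&$[v]$&$\tau^{\mp1}$&$1$&$4$&$-1$\\ \hline
$\alpha^2\beta$&$u,\ v$&$uv,\ v$&$\tau^2\iota$&$1$&$8\lambda$&$\e$\\
$\alpha^2\beta'$&$v,\ u$&$v,\ uv$&$\iota$&$1$&$8\lambda$&$\e$\\
$\alpha^{\pm1}\beta$&$[u]$&$[uv]$&$\tau^{\pm1}\iota$&$2$&$2\lambda$&$-\e$\\
$\alpha^{\pm1}\beta'$&$[u]$&$[uv]$&$\tau^{\mp1}\iota$&$2$&$2\lambda$&$-\e$
\end{tabular}
\end{center}

Every row but the first contains one of the maps
$u,\tau,\tau^2,\tau^{-1}$, and these have no fixed point. By
Proposition \ref{prop:prod}, the action of $H$ is free. Assumption
\ref{as:1} holds, since $A_i\subset\langle u,v\rangle$ for $i\leq4$ and
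$A_5=\langle\tau,\iota\rangle$.

The map $\alpha$ preserves the orientations of $Y_1\times Y_2$, of
$Y_3\times Y_4$ and of $Y_5$. The map $\beta$ reverses the first and the
last of these, and preserves the second. So $H$ preserves the
orientation of $\wZ$. We obtain closed oriented locally symmetric
manifolds
\begin{align}
Z_9=H\backslash\wZ_9,\qquad Z_{15}=H\backslash\wZ_{15}.
\end{align}

\subsection{Acyclicity}\label{sec:acyclic}

\begin{prop}\label{prop:acyclic}
The characters $\rho_\e$ are acyclic on $Z_9$ and on $Z_{15}$.
\end{prop}

\begin{proof}
We have to show that $\rho_\e$ does not occur in
\begin{align}
H^\cdot(\wZ,\bC)=H^\cdot(Y_1\times Y_2,\bC)\otimes
H^\cdot(Y_3\times Y_4,\bC)\otimes H^\cdot(Y_5,\bC).
\end{align}
For $i\leq4$, let $\omega_i$ be the volume class of $Y_i$, which has odd
degree. The first two factors are the exterior algebras on
$\omega_1,\omega_2$ and on $\omega_3,\omega_4$.

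The element $\beta\beta'$ acts by $-1$ on $\omega_1$ and $\omega_2$, and
trivially on the last two factors. Since $\rho_\e(\beta\beta')=1$, a
vector that transforms by $\rho_\e$ lies in
\begin{align}\label{eq:sub}
(\bC\oplus\bC\,\omega_1\omega_2)\otimes
H^\cdot(Y_3\times Y_4,\bC)\otimes H^\cdot(Y_5,\bC).
\end{align}
The element $\alpha$ acts as a rotation by a right angle on the plane
spanned by $\omega_1,\omega_2$, and on the plane spanned by
$\omega_3,\omega_4$. It acts trivially on $H^\cdot(Y_5,\bC)$. So its
eigenvalues on \eqref{eq:sub} are $1$ and $\pm\sqrt{-1}$. As
$\rho_\e(\alpha)=-1$, the vector is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:compute}
We insert the table of Subsection \ref{sec:action} into Proposition
\ref{prop:reduce}. This gives
\begin{align}
\Xi_{\rho_\e}(\sigma)&=\Big(\Xi^{\tau^2}-\tfrac12\Xi^{\tau}-\tfrac12\Xi^{\tau^{-1}}\Big)(\sigma)
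+\e\lambda\Big(\Xi^u(\sigma)-\Xi^u\big(\sigma/\sqrt2\big)\Big),\label{eq:exXi}\\
\theta_{\rho_\e}(z)&=\Big(\theta^{\tau^2}-\tfrac12\theta^{\tau}-\tfrac12\theta^{\tau^{-1}}\Big)(z)
+\e\lambda\big(1-2^{-z}\big)\,\theta^u(z).\label{eq:extheta}
\end{align}
Here $\tau$ acts on $Y_5$, and $u$ acts on $M$.

\emph{The terms coming from $Y_5$.} Let $\eta$ be the character of
$\langle\tau\rangle$ with $\eta(\tau)=\sqrt{-1}$. By Proposition
\ref{prop:cover}, applied to $\langle\tau\rangle\backslash Y_5$,
\begin{align}
\Xi^{\tau^2}-\tfrac12\Xi^{\tau}-\tfrac12\Xi^{\tau^{-1}}
=2\,\Xi_{\eta^2}-\Xi_\eta-\Xi_{\eta^3},
\end{align}
and the same identity holds for $\theta$. The characters
$\eta,\eta^2,\eta^3$ are acyclic, because $\tau$ acts trivially on
$H^\cdot(Y_5,\bC)$. By Theorem \ref{thm:fried}, the meromorphic function
$\Phi=R_{\eta^2}^2R_\eta^{-1}R_{\eta^3}^{-1}$ is holomorphic at $0$, and
\begin{align}\label{eq:K}
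\Phi(0)=K:=T_{\eta^2}^4\,T_\eta^{-2}\,T_{\eta^3}^{-2}.
\end{align}
If $Y_5=\bbS^1$, then \eqref{eq:circle} gives $T_{\eta^2}^2=1/4$ and
$T_\eta^2=T_{\eta^3}^2=1/2$. In this case $K=1/4$.

\emph{The terms coming from $M$.} Let $\mathbf 1$ and $\psi$ be the
trivial and the nontrivial character of $\langle u\rangle$. By
\eqref{eq:invert}, applied to $\langle u\rangle\backslash M$,
\begin{align}
\Psi:=\exp\Xi^u=R_{\mathbf 1}/R_\psi,\qquad
\theta^u=\theta_{\mathbf 1}-\theta_\psi.
\end{align}
Since $M$ is a rational homology sphere and $u$ preserves its
orientation, $\psi$ is acyclic, and $\mathbf 1$ has Betti numbers
$1,0,0,1$. By \eqref{eq:fried} and \eqref{eq:theta0}, $\Psi$ is
meromorphic with a pole of order $4$ at $0$, and $\theta^u(0)=-3$.
Therefore
\begin{align}\label{eq:twothree}
\lim_{\sigma\to0}\frac{\Psi(\sigma)}{\Psi(\sigma/\sqrt2)}=2^{-2},\qquad
\frac{d}{dz}\Big|_{z=0}\big(1-2^{-z}\big)\theta^u(z)=-3\log2.
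\end{align}

\emph{Conclusion.} The series $\Xi_{\rho_\e}$ converges absolutely for
$\mathrm{Re}\,\sigma\gg1$, by Propositions \ref{prop:cover} and
\ref{prop:prod}. By \eqref{eq:exXi},
\begin{align}
R_{\rho_\e}(\sigma)=\Phi(\sigma)
\left(\frac{\Psi(\sigma)}{\Psi(\sigma/\sqrt2)}\right)^{\e\lambda}.
\end{align}
The exponent is an integer. So $R_{\rho_\e}$ is meromorphic on $\bC$,
and it is holomorphic at $0$. By \eqref{eq:extheta}, \eqref{eq:K} and
\eqref{eq:twothree},
\begin{align}\label{eq:final}
R_{\rho_\e}(0)=2^{-2\e\lambda}K,\qquad T_{\rho_\e}^2=2^{-3\e\lambda}K.
\end{align}
For $Z_9$, we have $\lambda=2$ and $K=1/4$. For $Z_{15}$, we have
$\lambda=4$. Together with Proposition \ref{prop:acyclic}, this proves
\eqref{eq:main} and \eqref{eq:values}. \qed

\begin{re}
Only the four elements with $m_h=2$ contribute to \eqref{eq:defect}.
Their total is $\e\lambda\log2$, in agreement with \eqref{eq:final}. If
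$M$ is replaced by a circle, then $\Psi$ has a double pole and
$\theta^u(0)=-1$. Both exponents in \eqref{eq:final} become
$-\e\lambda$, so \eqref{eq:conj} holds on the resulting flat manifold.
\end{re}

\begin{re}
Let $\Gamma=\pi_1(Z_{15})$, let $G^0$ be the identity component of the
isometry group of $(\bH^3)^5$, and put $G=\Gamma G^0$. The table shows
that $G/G^0\simeq H$. So $\rho_\e$ is the restriction of a character of
$G$, and this character occurs in $L^2(\Gamma\backslash G,F)$. It has the
infinitesimal character of the trivial representation. By Proposition
\ref{prop:acyclic}, it has no relative Lie algebra cohomology. This is
the situation that \cite[Section 8]{S18} excludes when $G$ is
connected.
\end{re}

\subsection{Higher dimensions}\label{sec:higher}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Let $Z$ be $Z_9$ or $Z_{15}$. Let $S$ be a finite product of closed
oriented hyperbolic surfaces, on which $H$ acts trivially. By the
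K\"unneth formula, $\rho_\e$ is acyclic on $Z\times S$. Every $h\in H$
has Lefschetz number zero on $\wZ$. By Propositions \ref{prop:cover}
and \ref{prop:prod}, replacing $Z$ by $Z\times S$ therefore multiplies
both $\Xi_{\rho_\e}$ and $\theta_{\rho_\e}$ by $\chi(S)$. On
$Z\times S$, we get
\begin{align}
R_{\rho_\e}(0)=2^{\e\lambda\chi(S)}\,T_{\rho_\e}^2.
\end{align}
The integer $\chi(S)$ is never zero, and it is unbounded in each
positive even dimension. The manifold $Z_{15}\times S$ is of noncompact
type. The corollary follows.
\end{proof}

\begin{thebibliography}{CDDP}

\bibitem[BL]{BL} S.~Becker and B.~Lawton, \emph{Counterexamples to the
ordinary Fried conjecture near hyperbolic metrics}, arXiv:2610.22281.

\bibitem[BeLi]{BeLi} N.~Bergeron and M.~Lipnowski, \emph{Twisted limit
formula for torsion and cyclic base change}, J. \'Ec. polytech. Math.
\textbf{4} (2017), 435--471.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of
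non-positive curvature}, Springer, 1999.

\bibitem[CDDP]{CDDP} M.~Ceki\'c, B.~Delarue, S.~Dyatlov and
G.~Paternain, \emph{The Ruelle zeta function at zero for nearly
hyperbolic $3$-manifolds}, Invent. Math. \textbf{229} (2022), 303--394.

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Analytic torsion and the heat
equation}, Ann. of Math. \textbf{109} (1979), 259--322.

\bibitem[CP]{CP} S.~Choi and H.~Park, \emph{On the cohomology and their
torsions of real toric objects}, Forum Math. \textbf{29} (2017),
543--553.

\bibitem[DGRS]{DGRS} N.~V.~Dang, C.~Guillarmou, G.~Rivi\`ere and
S.~Shen, \emph{The Fried conjecture in small dimensions}, Invent. Math.
\textbf{220} (2020), 525--579.

\bibitem[DJ]{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes,
Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991),
417--451.

\bibitem[Eb]{Eb} P.~Eberlein, \emph{Geometry of nonpositively curved
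manifolds}, University of Chicago Press, 1996.

\bibitem[FKR]{FKR} L.~Ferrari, A.~Kolpakov and A.~Reid, \emph{Infinitely
many arithmetic hyperbolic rational homology $3$-spheres that bound
geometrically}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1979--1997.

\bibitem[F86]{F86} D.~Fried, \emph{Analytic torsion and closed geodesics
on hyperbolic manifolds}, Invent. Math. \textbf{84} (1986), 523--540.

\bibitem[F87]{F87} D.~Fried, \emph{Lefschetz formulas for flows}, The
Lefschetz centennial conference, Part III, Contemp. Math. \textbf{58},
Amer. Math. Soc., 1987, 19--69.

\bibitem[F95]{F95} D.~Fried, \emph{Meromorphic zeta functions for
analytic flows}, Comm. Math. Phys. \textbf{174} (1995), 161--190.

\bibitem[HS]{HS} P.~Hochs and H.~Saratchandran, \emph{A Ruelle dynamical
zeta function for equivariant flows}, arXiv:2303.00312.

\bibitem[Li]{Li} Y.~Li, \emph{Equivariant eta-invariants and symmetric
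spaces}, arXiv:2612.01658.

\bibitem[LR]{LR} J.~Lott and M.~Rothenberg, \emph{Analytic torsion for
group actions}, J. Differential Geom. \textbf{34} (1991), 431--481.

\bibitem[MS]{MS} H.~Moscovici and R.~Stanton, \emph{$R$-torsion and zeta
functions for locally symmetric manifolds}, Invent. Math. \textbf{105}
(1991), 185--216.

\bibitem[Mo]{Mo} G.~D.~Mostow, \emph{Quasi-conformal mappings in
$n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES
\textbf{34} (1968), 53--104.

\bibitem[M\"u]{Mu} W.~M\"uller, \emph{Analytic torsion and $R$-torsion of
Riemannian manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem[Ot]{Ot} J.-P.~Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour
les vari\'et\'es fibr\'ees de dimension $3$}, Ast\'erisque \textbf{235}
(1996).

\bibitem[Pe]{Pe} R.~Penner, \emph{A construction of pseudo-Anosov
homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

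\bibitem[RS]{RS} D.~B.~Ray and I.~M.~Singer, \emph{$R$-torsion and the
Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971),
145--210.

\bibitem[SR]{SR} S.~Salamanca-Riba, \emph{On the unitary dual of real
reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the
strongly regular case}, Duke Math. J. \textbf{96} (1999), 521--546.

\bibitem[Sa]{Sa} I.~Satake, \emph{The Gauss--Bonnet theorem for
$V$-manifolds}, J. Math. Soc. Japan \textbf{9} (1957), 464--492.

\bibitem[S18]{S18} S.~Shen, \emph{Analytic torsion, dynamical zeta
functions, and the Fried conjecture}, Anal. PDE \textbf{11} (2018),
1--74.

\bibitem[S21]{S21} S.~Shen, \emph{Analytic torsion, dynamical zeta
function, and the Fried conjecture for admissible twists}, Comm. Math.
Phys. \textbf{387} (2021), 1215--1255.

\bibitem[SY]{SY} S.~Shen and J.~Yu, \emph{Flat vector bundles and
analytic torsion on orbifolds}, Comm. Anal. Geom. \textbf{30} (2022),
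575--656.

\bibitem[VZ]{VZ} D.~Vogan and G.~Zuckerman, \emph{Unitary representations
with nonzero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\end{thebibliography}

\end{document}
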